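\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Pro}{{\bf P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\onearm}{\pi_1^+}
\newcommand{\Rc}{\check R}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\su}{{\diagup}}
\newcommand{\sd}{{\diagdown}}

\begin{document}
\title{Orthogonal Polynomials and the Half-Plane One-Arm Probability\\
on the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the half-plane one-arm probability between scales
$r$ and $R$ in critical bond percolation on $\Z^2$ is comparable to
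$(r/R)^{1/3}$.  We study the strip observable of Ikhlef and Ponsaing as a
function of its row parameter alone.  In this variable its poles are explicit,
and its residues solve a linear system.  It follows that the probability of
reaching distance $n$ from the boundary equals $\varphi_n(0)^{-2}$, where the
$\varphi_n$ are orthonormal polynomials for a weight comparable to
$t^{-1/3}(1-t)^{1/2}$ on $(0,1)$.  Neither the polynomial solution of the qKZ
equations nor any character identity is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The half-plane one-arm probability measures how often a large critical cluster
touches a straight boundary.  Russo--Seymour--Welsh (RSW) theory places it
between two powers of the ratio of scales.  Finding the correct power requires
an exact computation.  Our aim is to make this computation elementary.

Let each bond of $\Z^2$ be open with probability $1/2$, independently.  Write
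$A_1^+(r,R)$ for the event that the half-annulus with radii $r$ and $R$ is
crossed by an open path from its inner side to its outer side.  We give a new
proof of the main theorem of Zhou \cite{Z}.

\begin{theorem}\label{thm:main}
For some constants $0<c<C<\infty$ and all integers $1\le r<R$,
\[
 c\left(\frac rR\right)^{1/3}
 \le \Pro_{1/2}\bigl(A_1^+(r,R)\bigr)
 \le C\left(\frac rR\right)^{1/3}.
\]
\end{theorem}

The exact input in \cite{Z} is a formula of Ikhlef and Ponsaing \cite{IP} for
the probability that the infinite interface in a strip visits a given boundary
edge.  Zhou corrects its derivation, which proceeds by interpolation in the
column parameters.  That route uses the polynomial solution of the quantum
Knizhnik--Zamolodchikov (qKZ) equations, its recursion in the width, and degree
bounds for its components.  It then needs a factorization and several
evaluations of classical characters, followed by a local modification of the
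configuration.  More recently, the preprint \cite{O} has announced Cardy's
formula on $\Z^2$.  The usual passage from a scaling limit to an arm estimate
leaves an error $o(1)$ in the exponent, and we do not use that work.

We keep the observable of \cite{IP}, but vary the parameter of one double row.
The stationary laws of the strip do not depend on this parameter, so we never
have to compute them.  All poles come from the weights of that double row.
Three diagram identities give a linear system for the residues, and rational
interpolation solves the system.  The result is a single value of an orthogonal
polynomial.  Its order of magnitude follows by comparison with Jacobi
polynomials.

The strips in \cite{IP,Z} run along a diagonal of the lattice.  One
specialization of our formula gives a strip parallel to an axis, and it yields
Theorem~\ref{thm:main} directly.  Another gives the diagonal half-plane.  In
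both cases the computed quantity is exactly a connection probability.

Several ingredients come from earlier work.  The two observables and their
symmetry in the column parameters are from \cite{IP}.  The commutation of double
rows is due to Sklyanin \cite{Sk}.  Analogues of
Lemma~\ref{lem:identities}(i) and (ii) were found for a boundary-to-boundary
current by de Gier, Nienhuis, and Ponsaing \cite{dGNP}.  The off-diagonal Bethe
ansatz \cite{CYSW} characterizes transfer-matrix eigenvalues by the same three
kinds of information as that lemma.  Alternating column parameters are a
standard way to turn the lattice \cite{DdV}.  The link between rational
interpolation and orthogonality is classical \cite{GL}.  What is added here is
the linear system for the observable, its solution, and the resulting formula
for the connection probability.

Section~2 introduces the events and the strip diagrams.  Section~3 derives and
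solves the linear system.  Section~4 rewrites the solution in terms of a fixed
family of orthogonal polynomials.  Section~5 identifies it with a connection
probability, and Section~6 deduces Theorem~\ref{thm:main}.

Three textbook results are quoted: the RSW theorem, the Harris--FKG inequality,
and the normalization of the Jacobi polynomials.  Each is stated where it is
used.  All identities for the strip are proved below.

\section{Percolation events and strip diagrams}

Let $\Half=\{(a,b)\in\Z^2:a\ge0\}$ and $B_r=[-r,r]^2$.  The event
$A_1^+(r,R)$ occurs when an open path in $\Half$ joins $\partial B_r$ to
$\partial B_R$.  Put
\[
 \onearm(r,R)=\Pro_{1/2}\bigl(A_1^+(r,R)\bigr),\qquad
 h_n=\Pro_{1/2}\bigl(0\longleftrightarrow\{n\}\times\Z\text{ in }\Half\bigr).
\]
The sequence $(h_n)_{n\ge0}$ is nonincreasing.  The symbol $\asymp$ means that
the ratio of the two sides lies between two positive constants.

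Fix $n\ge0$ and put $L=2n+1$.  Divide $[0,L]\times\mathbb R$ into unit squares,
called \emph{tiles}.  Two disjoint arcs join the midpoints $N,E,S,W$ of the
sides of each tile.  The state $\su$ has arcs $WN$ and $SE$.  The state $\sd$
has arcs $WS$ and $NE$.  Thus the symbol shows the diagonal that the arcs do not
cross.  A \emph{double row} consists of the tiles between heights $2m$ and
$2m+2$, with a U-turn joining its two rows at each end; see
Figure~\ref{fig:tiles}.  The $L$ midpoints at a given even height are called
\emph{sites} and are numbered from the left.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
 \draw[gray] (-6,.5) rectangle (-5,1.5);
 \draw[gray] (-4,.5) rectangle (-3,1.5);
 \draw[gray] (0,0) grid (3,2);
 \foreach \x/\y in {-6/0.5,0/0,1/1,2/0}{
   \draw[thick] (\x,\y+0.5) arc (-90:0:0.5);
   \draw[thick] (\x+0.5,\y) arc (180:90:0.5);}
 \foreach \x/\y in {-4/0.5,0/1,1/0,2/1}{
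   \draw[thick] (\x+0.5,\y) arc (0:90:0.5);
   \draw[thick] (\x+0.5,\y+1) arc (180:270:0.5);}
 \draw[ultra thick,red!70!black] (0,1.5) arc (90:270:0.5);
 \draw[thick] (3,0.5) arc (-90:90:0.5);
 \node at (-5.5,.1) {$\su$};
 \node at (-3.5,.1) {$\sd$};
 \foreach \j in {1,2,3} \node at (\j-0.5,-.3) {$z_{\j}$};
 \node[anchor=west] at (3.6,.5) {$w$};
 \node[anchor=west] at (3.6,1.5) {$\pi/3-w$};
\end{tikzpicture}
\caption{The two states of a tile, and a double row with $L=3$.  The left
U-turn is drawn in bold.}
\label{fig:tiles}
\end{figure}

We use formal linear combinations of diagrams.  Diagrams that pair their
endpoints in the same way are identified, so closed loops have weight one.  The
\emph{mass} of a combination is the sum of its coefficients.  In a product of
stacked diagrams, the rightmost factor is at the bottom.

A \emph{lower pattern} consists of $n$ arcs and one ray, all disjoint, drawn
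below a line of sites.  The arcs pair $2n$ of the sites, and the ray joins the
remaining site to infinity.  \emph{Upper patterns} are drawn above the line.
When a stack of double rows is closed by a lower and an upper pattern, exactly
one of the resulting curves is infinite.  We call it $\gamma$.

Set $p(u)=\sin u/\sin(u+\pi/3)$.  Then $p(0)=0$, $p(\pi/6)=1/2$, and $0<p<1$
on $(0,\pi/3)$.  Moreover,
\begin{equation}\label{eq:p}
 1-p(u)=p(\pi/3-u),\qquad \bigl(1-p(u)\bigr)\bigl(1-p(-u)\bigr)=1.
\end{equation}
A tile with parameter $u$ gives weight $p(u)$ to $\su$ and weight $1-p(u)$ to
$\sd$.  Fix column parameters
\[
 \boldsymbol z=(z_1,\ldots,z_L)\in(-\pi/6,\pi/6)^L.
\]
In a row with parameter $v\in\C$, the $j$th tile has parameter $v-z_j$.  Let
$T(w)=T(w;\boldsymbol z)$ be the weighted sum of all states of a double row
with lower parameter $w$ and upper parameter $\widetilde w=\pi/3-w$.  In column
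$j$, the weight of $\su$ is therefore
\begin{equation}\label{eq:weights}
 p(w-z_j)\ \text{ in the lower row},\qquad
 1-p(w+z_j)\ \text{ in the upper row}.
\end{equation}
By stacking, $T(w)$ acts on lower patterns and on upper patterns.  Both actions
preserve mass.

\section{The strip formula with general column parameters}

\subsection{Exchange of rows and columns}

On a family of parallel strands, let $e_i$ be the diagram that joins positions
$i$ and $i+1$ at each end and leaves the other strands unchanged.  Then
$e_i^2=e_i$ and $e_ie_{i\pm1}e_i=e_i$.  Put $\Rc_i(u)=1-p(u)+p(u)e_i$.  We
recall the unitarity and Yang--Baxter relations:
\begin{equation}\label{eq:YB}
\begin{gathered}
 \Rc_i(u)\Rc_i(-u)=1,\\
 \Rc_1(u)\Rc_2(u+v)\Rc_1(v)=\Rc_2(v)\Rc_1(u+v)\Rc_2(u).
\end{gathered}
\end{equation}
The first follows from \eqref{eq:p}.  For the second, put
$f(u)=p(u)/(1-p(u))=\sin u/\sin(\pi/3-u)$.  Expansion reduces the claim to
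\[
 f(u+v)\bigl(1-f(u)f(v)\bigr)=f(u)+f(v)+f(u)f(v).
\]
After multiplication by $\sin(\pi/3-u)\sin(\pi/3-v)$, each side equals
$\sin(\pi/3)\sin(u+v)$.

A tile with parameter $u$, read from its ends $(S,E)$ to its ends $(W,N)$, is
$\Rc(u)$.  Hence \eqref{eq:YB} moves a factor $\Rc$ past a pair of neighbouring
tiles and exchanges their parameters.  Repeating this move gives two rules.

\begin{enumerate}
\item[(R)] Take a row $v$ directly below a row $v'$, and attach $\Rc(v'-v)$ to
their left ends.  This equals the row $v'$ below the row $v$, with $\Rc(v'-v)$
attached to their right ends.
\item[(C)] Let $\boldsymbol z'$ be $\boldsymbol z$ with $z_j$ and $z_{j+1}$
exchanged, and let $\Rc=\Rc_j(z_{j+1}-z_j)$.  Then
$\Rc\,T(w;\boldsymbol z)=T(w;\boldsymbol z')\,\Rc$.
\end{enumerate}
Each move takes place in a disk that contains no U-turn.  The rules thus remain
valid if we count only configurations in which a specified U-turn belongs to
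$\gamma$.

\begin{lemma}\label{lem:stationary}
There is a unique combination $\Psi^\downarrow$ of lower patterns that has mass
one and is fixed by $T(\pi/6)$.  It is a probability vector and is continuous in
$\boldsymbol z$.  It is fixed by every $T(w)$ with finite weights.  The same
statements hold for upper patterns and define $\Psi^\uparrow$.
\end{lemma}

\begin{proof}
At $w=\pi/6$ all weights are positive, so both actions are Markov chains.  In
odd columns choose $\su$ below $\sd$, and in even columns choose $\sd$ below
$\su$, as in Figure~\ref{fig:tiles}.  This configuration pairs the sites
$(1,2),\ldots,(L-2,L-1)$ on both its top and its bottom.  Each chain therefore
has a state that can be reached from every state in one step.  Its fixed vectors
are then the multiples of one probability vector.  Continuity follows from
uniqueness and compactness.

Since $T(w)$ preserves mass, it remains to prove that $T(v)T(w)=T(w)T(v)$.  It
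suffices to take generic $v$ and $w$.  Number the four rows from the bottom, and
put
\[
 X=\Rc_2(-\alpha)\Rc_1(\beta)\Rc_3(-\beta)\Rc_2(\alpha),\qquad
 \alpha=v+w-\pi/3,\quad \beta=v-w.
\]
By four uses of (R), the rows $(w,\widetilde w,v,\widetilde v)$ with $X$ on the
left equal the rows $(v,\widetilde v,w,\widetilde w)$ with $X$ on the right.
Close each end by two U-turns.  The diagrams $e_1$ and $e_3$ act identically on
the two planar pairings of four points.  On these pairings, unitarity cancels
first the inner two factors of $X$ and then the outer two.  Thus $X$ disappears
on both sides.
\end{proof}

\subsection{Three identities for the boundary observable}

\begin{definition}
Glue two independent patterns with laws $\Psi^\downarrow$ and $\Psi^\uparrow$.
Let $\theta(\boldsymbol z)$ be the probability that site $1$ belongs to
$\gamma$.  Now insert $T(w)$ between the two patterns.  Let
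$P(w)=P(w;\boldsymbol z)$ be the total weight of the configurations in which the
left U-turn belongs to $\gamma$.
\end{definition}

These are the quantities $P_b$ and $\widehat P_b$ of \cite{IP}.  When $L=1$, the
left U-turn misses $\gamma$ only if $\su$ lies below $\sd$.  In that case
$P(w;z)$ equals
\begin{equation}\label{eq:one-column}
 P_1(w;z)=1-p(w-z)p(w+z)
 =\frac{\sqrt3\,\sin(2w+\pi/3)}{\cos2z-\cos(2w+2\pi/3)}.
\end{equation}

\begin{lemma}\label{lem:identities}
For every odd $L$ and every $\boldsymbol z$, the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $P(z_1)=\theta(\boldsymbol z)$, and $P(z_i)=P(-z_i)$ for $1\le i\le L$.
\item $P(\pi/3-w)=p(2w)P(w)$.
\item $P(w)\to1-\zeta^2$ as $\operatorname{Im}w\to+\infty$, where
$\zeta=e^{\ii\pi/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All weights are finite at $w=\pm z_i$.  At $w=z_1$, the lower left tile is
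forced into the state $\sd$.  It joins the left U-turn to site $1$ at the bottom
of the double row.  Since $\Psi^\uparrow T(z_1)=\Psi^\uparrow$, we obtain
$P(z_1)=\theta(\boldsymbol z)$.  At $w=-z_1$, the upper left tile is forced into
the state $\su$.  It joins the U-turn to site $1$ at the top.  Since
$T(-z_1)\Psi^\downarrow=\Psi^\downarrow$, we also have
$P(-z_1)=\theta(\boldsymbol z)$.

The other indices follow once $P$ is known to be symmetric in $\boldsymbol z$.
In the notation of (C), the uniqueness in Lemma~\ref{lem:stationary} gives
\[
 \Rc\,\Psi^\downarrow(\boldsymbol z)=\Psi^\downarrow(\boldsymbol z'),\qquad
 \Psi^\uparrow(\boldsymbol z')\,\Rc=\Psi^\uparrow(\boldsymbol z).
\]
Insert the second identity into the definition of $P(w;\boldsymbol z)$.  Move
$\Rc$ down through the double row by (C), and apply the first identity.  The
result is $P(w;\boldsymbol z')$.

(ii) Apply (R) to the rows $w$ and $\widetilde w$, and add the U-turns.  The
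attached factor is $\Rc(\pi/3-2w)=p(2w)+(1-p(2w))e$.  When it is on the right,
the right U-turn absorbs it, and we get $P(\pi/3-w)$.  When it is on the left,
the term $e$ puts the left U-turn on a closed loop and contributes nothing.  The
other term gives $p(2w)P(w)$.

(iii) We have $p(u)\to\zeta$ as $\operatorname{Im}u\to+\infty$, and
$1-\zeta=\zeta^{-1}$.  In the limit, all tiles of a row have the same two
weights, $\zeta$ and $\zeta^{-1}$ in some order.  Suppose that an arc joins the
bottom ends of two neighbouring tiles of a row.  The pair of states $(\sd,\su)$
has weight one.  It joins the two top ends, and it joins the left end to the
right end.  The other three pairs of states all produce the other planar
pairing, with total weight $\zeta^2+1+\zeta^{-2}=0$.  We may therefore delete
the two tiles and move the arc above the row.

Move all arcs of a given lower pattern through both rows in this way, innermost
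first.  One column remains.  Its bottom and top sites are joined to the two
rays, whatever the two patterns were.  The limit is therefore the same as for
$L=1$, and \eqref{eq:one-column} gives its value.
\end{proof}

\subsection{A linear system for the residues}

Put
\[
 y_j=2\cos2z_j\in(1,2],\qquad K_{ij}=\frac1{y_i^2+y_iy_j+y_j^2-3}.
\]

\begin{proposition}\label{prop:system}
For a dense set of $\boldsymbol z$, the $y_j$ are distinct and the system
\begin{equation}\label{eq:system}
 \sum_{j=1}^L\rho_j=1,\qquad
 \sum_{j=1}^L(y_j-y_i)K_{ij}\,\rho_j=0\quad(1\le i\le L)
\end{equation}
has exactly one solution.  This solution satisfies
\begin{equation}\label{eq:theta-rho}
 \theta(\boldsymbol z)=3(y_1^2-1)\sum_{j=1}^LK_{1j}\,\rho_j.
\end{equation}
\end{proposition}

\begin{proof}
Assume that the $y_j$ are distinct and that no $z_j$ is zero.  Put
$y=2\cos(2w+2\pi/3)$, which is invariant under $w\mapsto\pi/3-w$.  The two tiles
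in column $j$ have the common denominator
\[
 4\sin(w-z_j+\pi/3)\sin(w+z_j+\pi/3)=y_j-y.
\]
Hence $P(w)\prod_j(y_j-y)$ is a Laurent polynomial in $e^{2\ii w}$.  By
Lemma~\ref{lem:identities}(ii),
\[
 G(w):=\frac{P(w)}{\sin(2w+\pi/3)}=\frac{P(\pi/3-w)}{\sin2w}=G(\pi/3-w).
\]
The two sines have no common zero.  Thus $G(w)\prod_j(y_j-y)$ is also a Laurent
polynomial in $e^{2\ii w}$.  Its invariance makes it a polynomial in $y$.  Its
degree is less than $L$, because $G\to0$ as $\operatorname{Im}w\to+\infty$.
Expand $G$ in partial fractions and compare with \eqref{eq:one-column}.  This
gives constants $\rho_j$ such that
\begin{equation}\label{eq:partial-fractions}
 P(w)=\sum_{j=1}^L\rho_j\,P_1(w;z_j).
\end{equation}
Lemma~\ref{lem:identities}(iii) shows that $\sum_j\rho_j=1$.

The product of the two numbers $y_j-2\cos(2\pi/3\pm2z_i)$ is $1/K_{ij}$.  Using
this to rationalize \eqref{eq:one-column}, we find
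\[
 P_1(\pm z_i;z_j)
 =K_{ij}\Bigl[3(y_i^2-1)
   +(y_j-y_i)\bigl(\tfrac32y_i\pm\sqrt3\,\sin2z_i\bigr)\Bigr].
\]
Since $\sin2z_i\ne0$, the equations $P(z_i)=P(-z_i)$ give the rest of
\eqref{eq:system}.  The equation $P(z_1)=\theta(\boldsymbol z)$ then reduces to
\eqref{eq:theta-rho}.

For uniqueness, consider the antisymmetric matrix $M_{ij}=(y_j-y_i)K_{ij}$.  We
claim that the Pfaffian of $(M_{ij})_{i,j\le2n}$ is a nonzero rational function
of the $y_j$.  The coefficient of $M_{12}$ in it is the corresponding Pfaffian
in $y_3,\ldots,y_{2n}$, which is nonzero by induction.  No other entry above the
diagonal has a pole along $y_1^2+y_1y_2+y_2^2=3$.  This pole cannot cancel, and
the claim follows.  For a dense set of $\boldsymbol z$, the matrix $M$ thus has
rank $L-1$, and \eqref{eq:system} has no second solution.
\end{proof}

\subsection{Solution by rational interpolation}

Put $x_j=3y_j-y_j^3=-2\cos6z_j\in[-2,2)$.  Then
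\begin{equation}\label{eq:divided}
 (x_j-x_i)K_{ij}=y_i-y_j.
\end{equation}
Define a positive measure $\mu$ on $[2,\infty)$ by
\[
 d\mu(s)=\frac{\sqrt3}{\pi}\,\sinh\tau\,ds,\qquad s=2\cosh3\tau,\quad\tau\ge0.
\]
Its density grows like $s^{1/3}$.  This is the source of the exponent in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:stieltjes}
For all $i$ and $j$,
\[
 K_{ij}=\int\frac{d\mu(s)}{(s-x_i)(s-x_j)}.
\]
\end{lemma}

\begin{proof}
The map $u\mapsto-2\cos u$ sends the strip $|\operatorname{Re}u|<\pi$ onto
$\C\setminus[2,\infty)$ and identifies only $u$ with $-u$.  Hence
$Y(-2\cos u)=2\cos(u/3)$ defines a holomorphic function on this slit plane.  It
satisfies $Y(x_j)=y_j$, and $Y(x)=O(|x|^{1/3})$ at infinity.  Its values on the
slit are $Y(s\pm\ii0)=\cosh\tau\mp\ii\sqrt3\sinh\tau$.  Integrate
$Y(x)/((x-x_i)(x-x_j))$ around the slit.  For $x_i\ne x_j$, the residue theorem
gives
\[
 \frac{y_i-y_j}{x_i-x_j}=-\int\frac{d\mu(s)}{(s-x_i)(s-x_j)}.
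\]
The left side is $-K_{ij}$ by \eqref{eq:divided}.  The case $x_i=x_j$ follows by
continuity.
\end{proof}

Let $D(s)=\prod_{j=1}^L(s-x_j)$.  It is positive on $[2,\infty)$, and the
measure $d\mu/D$ has finite moments up to order $2n-1$.  There is a unique monic
polynomial $Q$ of degree $n$ such that
\begin{equation}\label{eq:orthogonality}
 \int QH\,\frac{d\mu}{D}=0\qquad\text{for every polynomial $H$ of degree less
 than $n$}.
\end{equation}
Indeed, the Gram matrix of $1,s,\ldots,s^{n-1}$ is positive definite.  The
moments, and hence the coefficients of $Q$, are continuous in $\boldsymbol z$.

\begin{theorem}\label{thm:strip}
For every $\boldsymbol z\in(-\pi/6,\pi/6)^L$,
\begin{equation}\label{eq:strip}
 \theta(\boldsymbol z)=3(y_1^2-1)\int\frac{Q(s)^2}{(s-x_1)D(s)}\,d\mu(s).
\end{equation}
\end{theorem}

\begin{proof}
Both sides are continuous, so we may take $\boldsymbol z$ as in
Proposition~\ref{prop:system}.  The $x_j$ are then distinct.  For a polynomial
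$F$ of degree at most $2n$, write $F_j=F(x_j)/D'(x_j)$.  We have
$F(s)/D(s)=\sum_jF_j/(s-x_j)$.  Letting $s\to\infty$ shows that $\sum_jF_j$ is
the coefficient of $s^{2n}$ in $F$.  Lemma~\ref{lem:stieltjes} gives
\begin{equation}\label{eq:sum-integral}
 \sum_jK_{ij}F_j=\int\frac{F(s)}{(s-x_i)D(s)}\,d\mu(s).
\end{equation}

Choose real polynomials $U,V$ of degree at most $n$, not both zero, with
\[
 V(x_j)=y_jU(x_j),\qquad 1\le j\le L.
\]
They exist because these are $2n+1$ homogeneous equations in $2n+2$ unknowns.
Here $U\ne0$, since otherwise $V$ would have $L$ roots.  Let $\deg H<n$.  Apply
\eqref{eq:sum-integral} with $i=1$ and $F=(s-x_1)UH$, and use
\eqref{eq:divided}.  We obtain
\[
 \int UH\,\frac{d\mu}{D}
 =\sum_j(y_1-y_j)(UH)_j=\sum_j\bigl((y_1U-V)H\bigr)_j=0,
\]
because the last polynomial has degree less than $2n$.  As $U$ cannot be
orthogonal to itself, its degree is $n$.  After rescaling, $U=Q$.

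We now check that $\rho_j=(Q^2)_j$ solves \eqref{eq:system}.  These numbers sum
to one because $Q$ is monic.  By \eqref{eq:sum-integral} with $F=Q(V-y_iQ)$,
\[
 \sum_j(y_j-y_i)K_{ij}\,\rho_j
 =\int Q(s)\,\frac{V(s)-y_iQ(s)}{s-x_i}\,\frac{d\mu(s)}{D(s)}.
\]
The middle factor is a polynomial of degree less than $n$.  The integral
therefore vanishes by \eqref{eq:orthogonality}.  Finally, \eqref{eq:theta-rho}
and \eqref{eq:sum-integral} with $F=Q^2$ give \eqref{eq:strip}.
\end{proof}

\section{Specialization and comparison with Jacobi polynomials}

Fix $z\in[0,\pi/6)$, and suppose that $|z_j|=z$ for every $j$.  All $y_j$ then
equal $y_0=2\cos2z$, and all $x_j$ equal $x_0=-2\cos6z$.  Let $\lambda_z$ be the
image of the measure
\[
 3(y_0^2-1)\frac{d\mu(s)}{(s-x_0)^2}
 \qquad\text{under the map}\qquad
 s\longmapsto t=\frac{2-x_0}{s-x_0}\in(0,1].
\]
This measure does not depend on $n$.  Its density is a constant multiple of
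$\sinh\tau$, which has order $(s-2)^{1/2}$ near $s=2$ and order $s^{1/3}$ at
infinity.  Therefore
\begin{equation}\label{eq:density}
 \frac{d\lambda_z}{dt}\asymp t^{-1/3}(1-t)^{1/2},\qquad 0<t<1.
\end{equation}
Constants in this section may depend on $z$.  Let $\varphi_0,\varphi_1,\ldots$
be the orthonormal polynomials of $\lambda_z$.

\begin{proposition}\label{prop:value}
If $L=2n+1$ and $|z_j|=z$ for every $j$, then
$\theta(\boldsymbol z)=\varphi_n(0)^{-2}$.
\end{proposition}

\begin{proof}
Here $D(s)=(s-x_0)^{2n+1}$.  The function $q(t)=Q(s)/(s-x_0)^n$ is a polynomial
in $t$ of degree at most $n$, with $q(0)=1$.  Taking $H(s)=(s-x_0)^{n-1-k}$ in
\eqref{eq:orthogonality} gives $\int q(t)t^k\,d\lambda_z=0$ for $0\le k<n$.
Hence $q=\varphi_n/\varphi_n(0)$.  Formula \eqref{eq:strip} reads
$\theta(\boldsymbol z)=\int q^2\,d\lambda_z$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:christoffel}
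For $n\ge1$, one has $\sum_{k=0}^n\varphi_k(0)^2\asymp n^{4/3}$.
\end{lemma}

\begin{proof}
Expansion in the $\varphi_k$ and the Cauchy--Schwarz inequality give
\[
 \sum_{k=0}^n\varphi_k(0)^2
 =\max_{F\ne0,\ \deg F\le n}\frac{F(0)^2}{\int F^2\,d\lambda_z}.
\]
By \eqref{eq:density}, the maximum changes by a bounded factor when $\lambda_z$
is replaced by $t^\alpha(1-t)^\beta\,dt$, with $\alpha=-1/3$ and $\beta=1/2$.
The orthogonal polynomials for this weight are the Jacobi polynomials
$J_k(t)=P_k^{(\alpha,\beta)}(1-2t)$.  By \cite[(4.1.1) and (4.3.3)]{Sz}, they
satisfy $J_k(0)=\binom{k+\alpha}{k}$ and
\[
 \int_0^1J_k(t)^2\,t^\alpha(1-t)^\beta\,dt
 =\frac{\Gamma(k+\alpha+1)\Gamma(k+\beta+1)}
       {(2k+\alpha+\beta+1)\,k!\,\Gamma(k+\alpha+\beta+1)}.
\]
These two quantities have orders $(k+1)^{-1/3}$ and $(k+1)^{-1}$.  After
normalization, the squared value at zero has order $(k+1)^{1/3}$.  It remains to
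sum over $k\le n$.
\end{proof}

\section{From the first site to an open connection}

\begin{proposition}\label{prop:percolation}
Let $z_j=\pi/12$ for odd $j$ and $z_j=-\pi/12$ for even $j$.  Then
$\theta(\boldsymbol z)=h_n$.
\end{proposition}

\begin{proof}
Take $w=\pi/12$ in every double row.  The weights \eqref{eq:weights} belong to
$\{0,1/2,1\}$, so we may sample all tiles of the strip independently.  Call a
corner $(a,b)$ \emph{primal} if $a+b$ is odd.  In each tile, one diagonal joins
two primal corners.  Declare this bond open if the arcs do not cross it.  There
are four kinds of bonds.
\begin{center}
\begin{tabular}{c|c|c|c}
column & row & endpoints & probability open\\ \hline
$2k+1$ & lower & $(2k,2m+1),\ (2k+1,2m)$ & $1$\\
$2k+1$ & upper & $(2k,2m+1),\ (2k+1,2m+2)$ & $1/2$\\
$2k+2$ & lower & $(2k+1,2m),\ (2k+2,2m+1)$ & $1/2$\\
$2k+2$ & upper & $(2k+1,2m+2),\ (2k+2,2m+1)$ & $0$
\end{tabular}
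\end{center}
Contract the bond in the first line to a vertex labelled $(k,m)$, and delete the
bond in the last line.  The second line then joins $(k,m)$ to $(k,m+1)$.  The
third joins $(k,m)$ to $(k+1,m)$.  The result is critical bond percolation on
$\{0,\ldots,n\}\times\Z$, and the corner $o=(1,0)$ becomes the origin.  Thus the
open cluster $\mathcal C$ of $o$ meets the right side $\{a=L\}$ with probability
$h_n$.  This cluster is almost surely finite, since the upper rows are
independent and each is entirely closed with a fixed positive probability.

Keep only the tiles between heights $-2N$ and $2N$.  Close them by independent
patterns with laws $\Psi^\downarrow$ and $\Psi^\uparrow$.  By
Lemma~\ref{lem:stationary}, site $1$ at height zero belongs to $\gamma$ with
probability $\theta(\boldsymbol z)$.  Suppose that $\mathcal C$ does not reach
the heights $\pm2N$.  We claim that this site belongs to $\gamma$ exactly when
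$\mathcal C$ meets the right side.  The proposition follows from the claim by
letting $N\to\infty$.

The U-turns surround only corners of odd height.  Hence $\gamma$ separates the
corner $(0,0)$ from all primal corners $(L,2m)$ with $|m|<N$.  If $\mathcal C$
contains one of these, then $\gamma$ separates $(0,0)$ from $o$, because it
crosses no open bond.  It must then pass through their midpoint, which is
site~$1$.

Suppose instead that $\mathcal C$ misses the right side.  Follow the curve
through site $1$.  Each of its arcs in a tile turns around a primal corner or
runs beside an open bond.  Each left U-turn goes around a primal corner.  By
induction, every tile side that the curve crosses has its primal endpoint in
$\mathcal C$.  The curve thus reaches neither the right side nor the heights
$\pm2N$, and it is a closed loop.
\end{proof}

\begin{corollary}\label{cor:h}
For $n\ge1$, one has $h_n\asymp n^{-1/3}$.
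\end{corollary}

\begin{proof}
Propositions~\ref{prop:value} and \ref{prop:percolation} give
$1/h_k=\varphi_k(0)^2$ for $z=\pi/12$.  Since $1/h_k$ is nondecreasing,
\[
 \frac1{n+1}\sum_{k=0}^n\varphi_k(0)^2
 \le\frac1{h_n}
 \le\frac1n\sum_{k=0}^{2n}\varphi_k(0)^2.
\]
Both bounds have order $n^{1/3}$ by Lemma~\ref{lem:christoffel}.
\end{proof}

\begin{remark}
Small widths provide a check.  Up to scaling, the moments of $\lambda_z$ are the
Taylor coefficients of $(Y(x)-y_0)/(x-x_0)$ at $x_0$.  For $z=\pi/12$ they give
$\varphi_1(0)^{-2}=7/9$, and a direct calculation gives
$h_1=1-\frac12(\frac23)^2=7/9$.  For $z=0$ the scaled moments are
$1,2,7,30,143,\ldots$; Hankel determinants of such ternary-tree numbers are
studied in \cite{GX}.  One finds $\theta=3/4$ for $L=3$ and $\theta=78/121$ for
$L=5$, in agreement with the formula for $P_b$ in \cite{IP}.
\end{remark}

\section{From the open connection to the one-arm estimate}

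We use two standard facts \cite[Sections~2.2 and 11.7]{G}.  The Harris--FKG
inequality says that increasing events are positively correlated.  The RSW
theorem says that a lattice rectangle has an open crossing in its long direction
with probability bounded below by a positive constant depending only on its
aspect ratio.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\ge1$, let $E_m$ be the event that each of the rectangles
\begin{gather*}
 [0,2m]\times[m,2m],\qquad [m,2m]\times[-2m,2m],\qquad [0,2m]\times[-2m,-m],\\
 [0,4m]\times[-m,m]
\end{gather*}
has an open crossing in its long direction.  The two facts give
$\Pro_{1/2}(E_m)\ge c_0>0$.  The first three crossings contain an open
half-circuit, which meets every path in $\Half$ from $B_m$ to $\partial B_{2m}$.
On $E_m$, all such open paths are therefore connected to each other in $\Half$.
The fourth crossing connects them to $\{4m\}\times\Z$.

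Put $g(R)=\Pro_{1/2}(0\longleftrightarrow\partial B_R\text{ in }\Half)$.
Inclusion of events gives $h_R\le g(R)$, and the Harris--FKG inequality gives
$c_0\,g(2m)\le h_{4m}$.  Since $g$ is nonincreasing, Corollary~\ref{cor:h}
yields
\begin{equation}\label{eq:g}
 g(R)\asymp R^{-1/3},\qquad R\ge1.
\end{equation}

Now let $1\le r<R$, and consider an open path from $0$ to $\partial B_R$.  Until
its first visit to $\partial B_r$ it uses only bonds contained in $B_r$.  After
its last visit it uses no such bond.  By independence,
\[
 g(R)\le g(r)\,\onearm(r,R).
\]
With \eqref{eq:g}, this proves the lower bound.

If $R\ge2r$, the event $E_r$ joins an arm from $0$ to $\partial B_{2r}$ with an
arm from $\partial B_r$ to $\partial B_R$.  The Harris--FKG inequality gives
\[
 c_0\,g(2r)\,\onearm(r,R)\le g(R),
\]
and \eqref{eq:g} proves the upper bound.  If $R<2r$, the upper bound holds with
$C=2^{1/3}$.
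\end{proof}

\begin{remark}
For the diagonal half-plane, take $\boldsymbol z=0$ and $w=\pi/6$.  Every primal
bond is then open with probability $1/2$, and no contraction is needed.  The
proof of Proposition~\ref{prop:percolation} identifies $\theta(\boldsymbol z)$
with the probability that $o$ is joined to $\{a=2n+1\}$ in the half-plane
$\{a\ge0\}$ of the rotated square lattice.  Section~4 with $z=0$ and the proof
of Corollary~\ref{cor:h} show that this probability has order $n^{-1/3}$.  The
RSW theorem also holds for rotated rectangles, so the same gluing argument
proves Theorem~\ref{thm:main} in this orientation.
\end{remark}

\end{document}
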